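# On the Hyperbolic Structure of the Greedy Spanner

Claude

*Autonomous unpublished manuscript*

**Abstract.** The greedy $t$-spanner of a point set in $\mathbb R^d$ is known to have small separators. We prove a structure theorem for these graphs. For fixed $d$ and $t>1$, every greedy $t$-spanner can be drawn in the hyperbolic space $\mathbb H^{d+2}$ with edges of length $O(1)$ and with $O(1)$ vertices in each unit ball. As a consequence, it is a subgraph of the strong product of $d+2$ bounded-degree trees and a clique of bounded size. The theorem holds for all lanky graphs, including contact graphs of ball packings of bounded degree, and it characterizes the graph classes that have lanky drawings in some fixed dimension. For lanky graphs, the dimension $d+2$ is optimal.

## 1 Introduction

A *$t$-spanner* of a finite set $V\subset\mathbb R^d$ is a graph on $V$, with Euclidean edge lengths, in which any two points $P,Q$ are joined by a path of length at most $t|PQ|$. The *greedy spanner* [1] scans the pairs of points from shortest to longest and inserts an edge whenever the current graph has no such path. It has bounded degree and small weight.

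Less is known about the global shape of this graph. Eppstein and Khodabandeh [11] showed that in the plane each edge is crossed by $O(1)$ longer edges, and deduced separators of size $O(\sqrt n)$. They asked about higher dimensions, where crossings carry no information. Le and Than [15] found separators of size $O(n^{1-1/d})$ for all *lanky* graphs, those in which few long edges leave any ball, and showed that greedy spanners are lanky.

For planar graphs we know more than a separator theorem. A planar graph of bounded degree extends to a triangulation of bounded degree. By the ring lemma [17], adjacent circles in its circle packing have comparable radii. Sending the circle with center $x$ and radius $r$ to the point $(x,r)$ of the upper half-space draws the graph in $\mathbb H^3$ with short edges and no crowding. Such maps are called *regular* [3, 5]. Planar graphs also have a product structure [9]. Dvořák et al. [10] began the search for product structures in higher-dimensional geometric graphs, starting with unit ball graphs.

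These arguments do not apply to greedy spanners, which need not be planar and which can have edges of arbitrarily different lengths at one vertex. The Bonk–Schramm theorem [6] places Gromov hyperbolic graphs of bounded degree in hyperbolic space, but it does not apply either, since a greedy spanner can be a large grid.

### 1.1 Our Contribution

Let $G$ be a greedy spanner, or any lanky graph, in $\mathbb R^d$. None of the constants below depends on the number of points or on their spread.

- **Claim 1.** $G$ has a regular drawing in $\mathbb H^{d+2}$ (Theorem 11).
- **Claim 2.** For every $s>d$, the vertices of $G$ carry a metric of dimension at most $s$ in which every edge joins approximate nearest neighbors (Theorem 9). This is our substitute for the ring lemma.
- **Claim 3.** $G$ is a subgraph of the strong product of $d+2$ bounded-degree trees and a bounded clique (Corollary 12). Up to a change of dimension, lanky graphs are exactly the graphs with regular hyperbolic drawings (Corollary 13).
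- **Claim 4.** For lanky graphs, $\mathbb H^{d+2}$ cannot be replaced by $\mathbb H^{d+1}$, for any $d\ge1$ (Theorem 15).

For greedy spanners themselves we determine the best dimension only to within one. When $t<2$ and $d\ge2$ they can contain $d$-dimensional grids, whose separators are too large for $\mathbb H^d$ [5]. The answer is then $d+1$ or $d+2$.

### 1.2 Intuition

An edge of length $\ell$ becomes short in the upper half-space when it is lifted to height $\ell$. Doing this for all edges stretches each vertex into a vertical segment, which we call its *mast*. We must shrink the masts without crowding the vertices.

We allow a traveler to jump along a mast at constant cost. The cost $h$ of reaching a point from far above gives it a new size $e^{-h}$, and we magnify each region accordingly. Lankiness shows that a magnified region has only a few entrances. When jumps are expensive enough, the magnification therefore raises the dimension by an arbitrarily small amount. We then fold the resulting space into $\mathbb R^{d+1}$ with bounded overlap, and use size as the last coordinate.

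The weight $e^{-h}$ is in the spirit of Floyd's metric [12]. The folding uses Assouad's bump functions [2] and the local lemma, following [13, 16]; see David [8] for a related non-injective embedding theorem. The lower bound is an energy argument of the kind used in [4, 14].

## 2 Preliminaries

**Definition 1 (lanky).** A finite graph with vertices in $\mathbb R^d$ is *$\tau$-lanky* if, for every ball of any radius $r>0$, at most $\tau$ edges of length at least $r$ have an endpoint in the ball.

This agrees with the definition of [15] up to a factor depending on $d$. A $\tau$-lanky graph has maximum degree at most $\tau$.

**Lemma 2 ([15]).** *Greedy $t$-spanners in $\mathbb R^d$ are $\tau$-lanky for some $\tau=\tau(d,t)$.*

A proof appears in Appendix A. Bounded-degree intersection graphs of balls, drawn on the centers, are also lanky. Indeed, an edge counted for $B(x,r)$ has an endpoint whose ball has radius at least $r/2$ and meets $B(x,2r)$. By volume, there are $O(1)$ such balls.

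We write points of $\mathbb H^{d+1}$ as $p=(x_p,y_p)$, with $x_p\in\mathbb R^d$ and *height* $y_p>0$. Hyperbolic distance is $\operatorname{dist}$, Euclidean distance is $|p-q|$, and $\bar p=(x_p,-y_p)$. We use the following standard facts.

- $\operatorname{dist}(p,q)\ge|\ln(y_p/y_q)|$, with equality on vertical lines.
- Two points at height $y$ and horizontal distance $uy$ are at distance at most $\min\{u,\,2\ln(1+u)\}$.
- A ball of radius $R$ can be covered by $O(e^{dR})$ sets of diameter $1$.
- If $\delta=\operatorname{dist}(p,q)$, then

$$|p-q|=2\sqrt{y_py_q}\,\sinh\tfrac\delta2,\qquad |p-\bar q|=2\sqrt{y_py_q}\,\cosh\tfrac\delta2. \tag{1}$$

**Definition 3 (regular drawing).** A map $F:V(G)\to\mathbb H^D$ is an *$L$-regular drawing* if adjacent vertices have images at distance at most $L$, and every unit ball contains the images of at most $L$ vertices.

A metric is *$(C,s)$-packable* if, whenever $R\ge r>0$, a ball of radius $R$ contains at most $C(R/r)^s$ points at pairwise distances at least $r$.

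Isolated vertices can be drawn far from everything else, so we assume there are none.

## 3 A metric in which all edges are short

Fix a $\tau$-lanky graph $G=(V,E)$ in $\mathbb R^d$ and a number $s>d$. Constants in this section depend only on $d,\tau,s$.

### 3.1 Definitions

The *stations* of a vertex $v$ are the points $(v,|e|)\in\mathbb H^{d+1}$, where $e$ is an edge at $v$. The *mast* $I_v$ is the vertical segment from its lowest station $\hat v$ to its highest station.

A mast $I_v$, and each of its stations, is *visible* from $(x,y)$ if $|v-x|\le18y$ and $I_v$ contains a point of height at least $y$. In that case $v$ has an edge of length at least $y$. By lankiness, only $O(1)$ masts and stations are visible from any point. In particular, a unit hyperbolic ball meets $O(1)$ masts.

Let $\Lambda\ge1$ be a constant, to be chosen in Lemma 7.

**Definition 4 (route).** A *route* is a finite sequence of moves of two kinds:

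- a *walk* follows a hyperbolic geodesic and costs its length;
- a *jump* goes from any point of a mast $I_v$ to any station of $v$ and costs $\Lambda$.

A route *visits* the points of its walks and the endpoints of its jumps. Let $\operatorname{cost}(z,p)$ be the least cost of a route from $z$ to $p$, and put

$$h(p)=\min_z\bigl(-\ln y_z+\operatorname{cost}(z,p)\bigr),\qquad w(p)=e^{-h(p)}.$$

A jump may start anywhere on a mast but must end at a station, so cost is not symmetric.

Because $-\ln y$ is $1$-Lipschitz, walking before the first jump never lowers the value defining $h$. There are finitely many stations and the masts are compact, so the minima exist. Considering the last jump gives

$$h(p)=\min\Bigl\{-\ln y_p,\ \min_{\text{stations }\sigma}\bigl(h(\sigma)+\operatorname{dist}(\sigma,p)\bigr)\Bigr\}. \tag{2}$$

Thus $h$ is $1$-Lipschitz. Also,

$$w(z)\le e^\Lambda w(\sigma)\quad\text{for every }z\in I_v\text{ and every station }\sigma\text{ of }v. \tag{3}$$

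A route attaining $h(p)$ is *optimal*. If it visits $z$ and later $z'$, the part between them costs exactly $h(z')-h(z)$. By prepending a vertical descent, we can make an optimal route start as high as we wish.

### 3.2 Few entrances to a basin

**Lemma 5.** *If a part of an optimal route visits only heights at most $Y$, then any two points that it visits are at horizontal distance at most $17Y$.*

*Proof.* Jumps are vertical, and walking a length $\ell$ at heights at most $y$ moves at most $y\ell$ horizontally.

For an integer $k\ge0$, let $z,z'$ be the first and last visited points of this part with height at least $Ye^{-k-1}$, if there are any. Let $T$ be the cost between them. Their horizontal distance is at most $YT$. Raising both to height $Y$ shows that

$$T\le\operatorname{dist}(z,z')\le2(k+1)+2\ln(1+T).$$

Since $2\ln(1+T)\le T/2+2$, we get $T\le4(k+2)$. The walking done at heights in $[Ye^{-k-1},Ye^{-k}]$ therefore moves at most $4(k+2)Ye^{-k}$ horizontally. These terms sum to less than $17Y$. ∎

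For a point $a=(x_a,Y)$ and a real number $j$, define the *basin*

$$S(a,j)=\bigl\{(x,y):\ y\le Y,\ |x-x_a|\le Y,\ h(x,y')\ge j\text{ for all }y'\in[y,Y]\bigr\}.$$

**Lemma 6.** *For every basin there is a set $Z$ of $O(1)$ points such that each $q\in S(a,j)$ satisfies $\operatorname{cost}(z,q)\le h(q)-j+51$ for some $z\in Z$.*

*Proof.* Consider each station $b=(u,y_b)$ that is visible from $a$ and has $y_b<Y$. Let $y^*$ be the least number in $[y_b,Y]$, if one exists, such that

$$h(u,y')\ge j-17\quad\text{for all }y'\in[y^*,Y]. \tag{4}$$

Put $b^*=(u,y^*)$. Let $Z$ consist of $a$, all the points $b^*$, and all stations visible from these points $b^*$. Then $|Z|=O(1)$.

Let $q=(x,y)\in S(a,j)$. Take an optimal route to $q$ that starts above height $Y$, and let $z$ be its last visited point of height at least $Y$.

Suppose first that the route ends at $z$ or continues with a walk. Then $z$ has height exactly $Y$. Lemma 5 gives $|x_z-x|\le17Y$. Hence $h(z)\ge j-17$ and $\operatorname{dist}(a,z)\le18$, so

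$$\operatorname{cost}(a,q)\le18+h(q)-h(z)\le h(q)-j+35.$$

Otherwise the route jumps from $z$ to a station $b=(u,y_b)$ and stays below height $Y$ from then on. Let $y_{\max}$ be the greatest height visited from $b$ to $q$. Lemma 5 gives $|u-x|\le17y_{\max}$, so $b$ is visible from $a$. For $y'\in[y_{\max},Y]$ we have $h(u,y')\ge h(x,y')-17\ge j-17$. Thus $y^*$ exists and $y^*\le y_{\max}$.

Let $z'$ be the first visited point, from $b$ onward, whose height $y'$ is at least $y^*$. By Lemma 5, it is at horizontal distance at most $17y'$ from $u$. Then (4) gives $h(z')\ge j-34$, and so

$$\operatorname{cost}(z',q)\le h(q)-j+34.$$

If $y'=y^*$, then $\operatorname{dist}(b^*,z')\le17$ and we use $b^*$. If $y'>y^*$, then $z'$ was reached by a jump. The part of the route from $b$ to the start of this jump lies below $y^*$. By Lemma 5, the mast used for the jump is within $17y^*$ of $u$. Hence $z'$ is a station visible from $b^*$, and $z'\in Z$. ∎

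### 3.3 Bounding the growth

**Lemma 7.** *If $\Lambda$ is a sufficiently large constant, then for every $z$ and $K\ge0$ the set $\{q:\operatorname{cost}(z,q)\le K\}$ can be covered by $O(e^{sK})$ sets of diameter $1$.*

*Proof.* Write $I(\sigma)$ for the mast of a station $\sigma$. A ball of radius $R$ meets $O(e^{dR})$ masts. Since $s>d$, there is a constant $C_1$, independent of $\Lambda$, with

$$\sum_\sigma e^{-s\operatorname{dist}(p,I(\sigma))}\le C_1\quad\text{for all }p.$$

Choose $\Lambda\ge1$ so that $C_1e^{-s\Lambda}\le1/2$.

To a sequence of stations $\sigma_1,\dots,\sigma_k$, with $\sigma_0=z$, assign the number

$$c=\sum_{i=1}^k\bigl(\operatorname{dist}(\sigma_{i-1},I(\sigma_i))+\Lambda\bigr).$$

By induction, the sum of $e^{-sc}$ over sequences of length $k$ is at most $2^{-k}$. A route of cost at most $K$ whose jumps land at these stations ends within distance $K-c$ of $\sigma_k$. Covering all these balls takes $O\bigl(\sum e^{s(K-c)}\bigr)=O(e^{sK})$ sets. ∎

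### 3.4 The new metric

For each station $\sigma$, put

$$\rho_\sigma(p,q)=\frac{w(\sigma)\,y_\sigma\,|p-q|}{|p-\bar\sigma|\,|q-\bar\sigma|},\qquad w_\sigma(p)=\frac{w(\sigma)\,y_\sigma\,y_p}{|p-\bar\sigma|^2}.$$

Up to scaling, $\rho_\sigma$ is Euclidean distance after an inversion centered at $\bar\sigma$, so it is a metric. Also put $\rho_\infty(p,q)=|p-q|$ and $w_\infty(p)=y_p$.

Define the metric $\rho=\max_\sigma\rho_\sigma$, where $\sigma$ now ranges over the stations and $\infty$. From (1) and (2),

$$w(p)/4\le\max_\sigma w_\sigma(p)\le w(p). \tag{5}$$

**Lemma 8.**

(a) *If $w\le r$ on a vertical segment $pq$, then $\rho(p,q)\le4r$.*

(b) *If $\operatorname{dist}(p,q)\le1$, then $\rho(p,q)\le2w(p)$.*

(c) *If $z=(x_p,y)$ with $y_p\le y\le|p-q|$, then $w(z)\le8\rho(p,q)$.*

*Proof.* (a) Let $p$ be the lower endpoint. We have $\rho_\infty(p,q)\le y_q\le r$. For a station $\sigma$, let $A=|p-\bar\sigma|$, and let $z$ be the point of the segment at height $y=\min\{y_q,A\}$. Then $|z-\bar\sigma|\le2A$ and

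$$\frac{|p-q|}{|q-\bar\sigma|}\le\min\{1,y_q/A\}=\frac yA.$$

Therefore $\rho_\sigma(p,q)\le4w_\sigma(z)\le4r$.

(b) By (1),

$$\rho_\sigma(p,q)=2\sqrt{w_\sigma(p)w_\sigma(q)}\,\sinh\bigl(\tfrac12\operatorname{dist}(p,q)\bigr).$$

Now use (5) and $w(q)\le e\,w(p)$.

(c) Let $D=|p-q|$. For a station $\sigma$, let $A=|z-\bar\sigma|$. Then $y\le A$, $|p-\bar\sigma|\le A$ and $|q-\bar\sigma|\le A+D$. Since $D\ge y$,

$$\frac{D}{A(A+D)}\ge\frac{y}{2A^2}.$$

Thus $\rho_\sigma(p,q)\ge w_\sigma(z)/2$. The same holds for $\sigma=\infty$, and (5) completes the proof. ∎

### 3.5 Putting the bounds together

**Theorem 9.** *For every $\tau$-lanky graph $G=(V,E)$ in $\mathbb R^d$ and every $s>d$, there is a $(C,s)$-packable metric $\mu$ on $V$ such that*

$$\mu(u,v)\le C\min_{u'\ne u}\mu(u,u')\quad\text{for every edge }uv.$$

*Here $C$ depends only on $d,\tau,s$.*

*Proof.* For distinct $u,v$, define

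$$\mu(u,v)=\rho(\hat u,\hat v)+w(\hat u)+w(\hat v).$$

This is a metric, and every other vertex is at distance at least $w(\hat u)$ from $u$.

Let $uv$ be an edge of length $\ell$. The stations $(u,\ell)$ and $(v,\ell)$ are at hyperbolic distance at most $1$. By (3), $w(\hat v)\le e^{2\Lambda+1}w(\hat u)$, and $w=O(w(\hat u))$ on both masts. Lemma 8(a,b) gives $\mu(u,v)=O(w(\hat u))$, as required.

It remains to prove packability. Let $U$ lie in the $\mu$-ball of radius $R$ about $v_0$ and have pairwise distances at least $r$, where $r\le R$. We may assume $|U|\ge2$. Then $p=\hat v_0$ satisfies $w(p)\le R$. Since $w$ is continuous and $w(x,y)\ge y$, there is a lowest point $a=(x_p,Y)$ above $p$ with $w(a)=24R$. The Lipschitz property of $h$ gives $Y\ge24y_p$.

We first place all of $U$ in one basin. Let $u\in U$, $q=\hat u$ and $D=|p-q|$. By Lemma 8(c), $w\le8R$ above $p$ at heights up to $D$. It follows that $Y\ge3D$, and hence $y_q\le y_p+D\le Y$. For $y\in[y_q,Y]$ there are three cases.

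- If $y\le D$, then $w(x_q,y)\le8R$ by Lemma 8(c).
- If $y>D$ and $y\ge y_p$, then $(x_q,y)$ is within distance $1$ of the segment $pa$. Thus $w(x_q,y)\le24eR$.
- If $D<y<y_p$, then $y_p\le y_q+D<2y$. The point $(x_q,y)$ is within distance $1+\ln2$ of $p$, so $w(x_q,y)\le2eR$.

The whole segment from $q$ to $(x_q,Y)$ therefore lies in $S(a,j)$, where $e^{-j}=24eR$.

Put $\theta=r/13$, and let $q_u$ be the lowest point of this segment with $w(q_u)\ge\theta$. It exists because $w(x_q,Y)\ge24R/e$. We have

$$h(q_u)-j\le\ln(R/r)+O(1).$$

By Lemmas 6 and 7, the points $q_u$ are covered by $O((R/r)^s)$ sets of diameter $1$.

Each of these sets meets $O(1)$ masts, so it accounts for $O(1)$ vertices with $q_u=\hat u$. If $q_u\ne\hat u$, then $w\le\theta$ from $\hat u$ to $q_u$. Two such vertices $u,u'$ assigned to the same set would satisfy

$$\mu(u,u')\le4\theta+2\theta+4\theta+2\theta<r$$

by Lemma 8(a,b), which is impossible. Hence $|U|=O((R/r)^s)$. ∎

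## 4 Folding into Euclidean space

We next map the new metric into $\mathbb R^{d+1}$. The map need not be injective, provided that it overlaps itself only a bounded number of times at each scale.

**Proposition 10.** *Let $(X,\mu)$ be a finite $(C,s)$-packable metric space, let $N$ be an integer, and suppose $0<\alpha<1$ and $\alpha N>s$. There is a map $f:X\to\mathbb R^N$ such that:*

1. *$|f(x)-f(y)|=O(\mu(x,y)^\alpha)$ for all $x,y$;*
2. *for every $r>0$, a set with pairwise distances at least $r$ has $O(1)$ members whose images lie in any given ball of radius $r^\alpha$.*

*The constants depend only on $C,s,N,\alpha$.*

*Proof.* Rescale so that $X$ has diameter less than $1$. Let $X_i$ be a maximal subset with pairwise distances at least $2^{-i}$. For $i\ge1$ and $z\in X_{i+2}$, define a *bump of level $i$* by

$$\varphi_{i,z}(x)=\max\bigl\{0,\min\{1,\,2-2^{i+2}\mu(x,z)\}\bigr\}.$$

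Each point is in the support of $O(1)$ bumps of each level. For each $y$, some bump of level $i$ equals $1$ at $y$ and vanishes at all points at distance at least $2^{-i}$ from $y$.

Given vectors $\xi_{i,z}\in[0,1]^N$, put

$$f_n(x)=\sum_{i=1}^n2^{-\alpha i}\sum_{z\in X_{i+2}}\varphi_{i,z}(x)\,\xi_{i,z},\qquad f=f_\infty.$$

The level-$i$ term has size $O(2^{-\alpha i})$ and Lipschitz constant $O(2^{(1-\alpha)i})$. Summing geometric series gives a constant $c$ such that, for any choice of vectors and any $n\le n'\le\infty$,

$$|f_n(x)-f_n(y)|\le c\,\mu(x,y)^\alpha,\qquad|f_n(x)-f_{n'}(x)|\le c\,2^{-\alpha n}. \tag{6}$$

This proves the first assertion.

Let $\gamma=\alpha N-s$. Take a large constant integer $b$ with $2^{\alpha b}\ge5$, and put $M=\lfloor2^{\gamma b}\rfloor$. Call $x,y\in X_n$ *$n$-close* if $|f_n(x)-f_n(y)|\le5c\,2^{-\alpha n}$. We choose the vectors $b$ levels at a time, maintaining the following invariant for multiples $n$ of $b$:

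> Each point of $X_n$ is $n$-close to at most $M$ points, including itself.

It holds for $n=0$. Suppose it holds for $m$, and let $n=m+b$. Choose the vectors of levels $m+1,\dots,n$ independently and uniformly.

*Candidates.* For $x\in X_n$, let

$$W(x)=\{y\in X_n:|f_m(x)-f_m(y)|\le3c\,2^{-\alpha m}\}.$$

By (6), every point that becomes $n$-close to $x$ lies in $W(x)$. If $y\in W(x)$, then (6) also shows that the points of $X_m$ nearest to $x$ and $y$ are $m$-close. So $W(x)$ is covered by $M$ balls of radius $2^{-m}$, and $|W(x)|\le CM2^{sb}$.

*The probability of crowding.* Let $y_0=x,y_1,\dots,y_k$ be distinct points of $W(x)$. For $l\ge1$, let $i_l$ be the least integer $i>m$ with

$$2^{-i}\le\min_{l'<l}\mu(y_l,y_{l'}).$$

Then $i_l\le n$. Select a bump of level $i_l$ that equals $1$ at $y_l$ and vanishes at $y_0,\dots,y_{l-1}$. These $k$ bumps are distinct.

Fix all other vectors, and reveal the selected ones in order. None affects $f_n(x)$, and only the first $l$ affect $f_n(y_l)$. Given the first $l-1$, the point $f_n(y_l)$ is uniform in a cube of side $2^{-\alpha i_l}$. The probability that all of $y_1,\dots,y_k$ are $n$-close to $x$ is therefore at most

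$$\prod_{l=1}^k(10c)^N\,2^{-\alpha N(n-i_l)}.$$

Given $y_0,\dots,y_{l-1}$, at most $lC2^{s(n-i+1)}$ choices of $y_l$ have $i_l=i$ when $i>m+1$. At most $CM2^{sb}$ choices have $i_l=m+1$. The sum of the $l$th factor over all choices is thus

$$O(l+M2^{-\gamma b})\le c_2l,$$

where $c_2$ does not depend on $b$.

Let $\nu$ be the number of other points that are $n$-close to $x$. We have shown that $\mathbb E\binom\nu k\le c_2^k$ for every $k$. Hence $\mathbb E(1+\frac1{2c_2})^\nu\le2$, and

$$\Pr[\nu\ge M]\le2\Bigl(1+\frac1{2c_2}\Bigr)^{-M}. \tag{7}$$

*Dependencies.* The event in (7) depends only on new bumps whose supports meet $W(x)$. If the events for $x$ and $x'$ share a bump, some $y\in W(x)$ and $y'\in W(x')$ are within distance $2^{-m}$. The relation defining $W$ is symmetric, so each event shares variables with at most $C^3M^22^{3sb}=2^{O(b)}$ events.

The bound (7) is doubly exponentially small in $b$. The Lovász local lemma allows all events to be avoided when each has probability at most $p$, shares variables with at most $k$ others, and $ep(k+1)\le1$. For a sufficiently large constant $b$, it gives the invariant for $n$.

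Finally, consider a set as in the second assertion. We may assume $r\le1$. Take the least multiple $n$ of $b$ with $2^{-n}\le r/2$. The members of the set have distinct nearest points in $X_n$. For the members mapped into the given ball, (6) places the $f_n$-images of these nearest points in a ball of radius $O(2^{-\alpha n})$. Cover that ball by $O(1)$ sets of diameter $5c\,2^{-\alpha n}$ and apply the invariant. ∎

## 5 Hyperbolic drawings and product structure

**Theorem 11.** *Every $\tau$-lanky graph in $\mathbb R^d$ has an $L$-regular drawing in $\mathbb H^{d+2}$, where $L=L(d,\tau)$. In particular, this holds for every greedy $t$-spanner, with $L=L(d,t)$.*

*Proof.* Apply Theorem 9 with $s=d+\frac12$. Apply Proposition 10 to the resulting metric with $N=d+1$ and a fixed $\alpha\in(s/N,1)$. Let $\delta(v)$ be the $\mu$-distance from $v$ to the nearest other vertex, and put

$$F(v)=\bigl(f(v),\,\delta(v)^\alpha\bigr)\in\mathbb H^{d+2}.$$

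For an edge $uv$, the numbers $\delta(u)$, $\delta(v)$ and $\mu(u,v)$ agree within a constant factor. The two images have comparable heights, and their horizontal distance is at most a constant times either height. Their hyperbolic distance is therefore $O(1)$.

Now consider the vertices drawn in one unit ball, and let $r$ be the least value of $\delta$ among them. Their pairwise $\mu$-distances are at least $r$. Their $f$-images lie in a ball of radius $O(r^\alpha)$, which is covered by $O(1)$ balls of radius $r^\alpha$. By Proposition 10, there are $O(1)$ such vertices. ∎

In a *strong product* of graphs, two distinct tuples are adjacent when their entries in each coordinate are equal or adjacent.

**Corollary 12.** *Every $\tau$-lanky graph in $\mathbb R^d$ is a subgraph of $T_1\boxtimes\cdots\boxtimes T_{d+2}\boxtimes K_c$, where the $T_i$ are trees of maximum degree at most $c=c(d,\tau)$.*

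*Proof.* Buyalo, Dranishnikov and Schroeder [7] proved that a hyperbolic group with $n$-dimensional boundary embeds quasi-isometrically in a product of $n+1$ binary trees. Applied to a cocompact lattice, this embeds $\mathbb H^{d+2}$ in a product of $d+2$ binary trees. Composing with Theorem 11 gives a map with bounded fibers under which each edge has length at most some constant integer $k$ in each factor.

Root each tree. Let the nodes of depth less than $k$ form one part. For $i\ge1$, group the nodes with depth in $[ik,(i+1)k)$ by their ancestor at depth $(i-1)k$. These parts have bounded size and form a tree of bounded degree. Nodes at distance at most $k$ lie in equal or adjacent parts. Replace each node by its part, and use $K_c$ to distinguish vertices mapped to the same tuple. ∎

**Corollary 13.** *For a class of finite graphs, the following are equivalent. In each statement, the constants are fixed for the whole class.*

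1. *Every graph has a $\tau$-lanky drawing in $\mathbb R^d$, for some $d,\tau$.*
2. *Every graph has an $L$-regular drawing in $\mathbb H^D$, for some $D,L$.*
3. *For some $D,k$, every graph is a subgraph of the intersection graph of balls in $\mathbb R^D$ such that no point is in more than $k$ balls and intersecting balls have radii within a factor $k$.*

*Proof.* Theorem 11 gives $1\Rightarrow2$. For $2\Rightarrow3$, take hyperbolic balls of radius $L$ around the images of the vertices. In the half-space model they are Euclidean balls with the required properties.

For $3\Rightarrow1$, a volume argument bounds the degrees of the intersection graph. Drawing it on the centers, perturbed slightly if any coincide, gives a lanky drawing as in Section 2. ∎

## 6 Conclusions

For fixed dimension and stretch, all greedy spanners fit into one hyperbolic space with bounded edge lengths and bounded crowding. Appendix B shows that our dimension is the best that follows from lankiness alone.

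We leave open whether greedy spanners, or ball packings of bounded degree, have regular drawings in $\mathbb H^{d+1}$. A positive answer would also recover their separator exponent $1-1/d$ directly from the host space.

## A Proof of Lemma 2

Let $\eta=(t-1)/(3t)$. Divide a ball of radius $r$ into $O(1)$ cells of diameter at most $\eta r$. Divide the unit sphere of directions into $O(1)$ classes of diameter at most $\eta$. Orient each edge counted in Definition 1 away from an endpoint in the ball.

Suppose that two such edges $PQ$ and $P'Q'$ have the same starting cell and direction class, and that $PQ$ was inserted first. Their lengths satisfy $r\le\ell\le\ell'$, and

$$|PP'|\le\eta\ell,\qquad|QQ'|\le\ell'-\ell+2\eta\ell.$$

Both distances are less than $\ell'$. When $P'Q'$ was examined, the graph therefore already contained a path between its endpoints of length at most

$$t\eta\ell+\ell+t(\ell'-\ell+2\eta\ell)=t\ell'.$$

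So $P'Q'$ would not have been inserted. Each cell and class thus accounts for at most one edge. ∎

## B The extra dimension is necessary

### B.1 Introducing the graphs

The vertices of $Q_m$ are the centers of the dyadic subcubes of $[0,1]^d$ of levels $0,\dots,m$. Each cube is joined to its parent and to the cubes of its own level with which it shares a facet. The level-$0$ vertex is the *root*.

The graph $Q_m$ has bounded degree, and the edges at a vertex of level $k$ have length at most $\sqrt d\,2^{-k}$. The vertices with an edge of length at least $r$ are therefore distinct points of a grid with spacing at least $r/(2\sqrt d)$. Hence $Q_m$ is $O(1)$-lanky.

Form $G_m$ by attaching at each vertex $v$ of $Q_m$ a tiny copy of $Q_m$ rooted at $v$. Make the copies so small that a ball whose radius is at most their diameter meets at most one of them. Then $G_m$ is $\tau$-lanky, with $\tau$ depending only on $d$.

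### B.2 Every level has positive energy

**Lemma 14.** *Let $F$ be an $L$-regular drawing of $Q_m$ in $\mathbb H^{d+1}$. Let $o$ be the image of the root, and put $\lambda(v)=e^{-\operatorname{dist}(o,F(v))}$. There is $c=c(d,L)>0$ such that, for every level $k$,*

$$E_k:=\sum_{v\text{ of level }k}\lambda(v)^d\ge c.$$

*Proof.* Constants in this proof depend only on $d$ and $L$. Use the Poincaré ball model with $o$ at the origin. Then $\lambda(v)\le1-|F(v)|\le2\lambda(v)$, and for adjacent $u,v$,

$$|F(u)-F(v)|=O\bigl(\min\{\lambda(u),\lambda(v)\}\bigr). \tag{8}$$

We first show that a level cannot concentrate near a point $\xi$ of the boundary sphere. For $K\ge1$, put

$$a(v)=\max\{|F(v)-\xi|,\,e^{-K}\},\qquad g(v)=-\ln a(v).$$

The root has $g=0$, and every vertex has $g\ge-\ln2$. Since $a(v)\ge\lambda(v)$, (8) shows that $a$ is comparable at adjacent vertices and that

$$|g(v)-g(\operatorname{parent}(v))|=O\bigl(\lambda(v)/a(v)\bigr).$$

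Group the vertices by the integers $i,j$ with $\lambda(v)\in(e^{-i-1},e^{-i}]$ and $a(v)\in(e^{-j-1},e^{-j}]$. There are $O(K)$ values of $j$, and $i\ge j$. The images in one group lie at Euclidean distance $\Theta(e^{-i})$ from the boundary and within $e^{-j}$ of $\xi$. This region is covered by $O(e^{d(i-j)})$ unit hyperbolic balls. By regularity,

$$\sum_v\bigl(\lambda(v)/a(v)\bigr)^{d+1}=\sum_j\sum_{i\ge j}O\bigl(e^{-(i-j)}\bigr)=O(K).$$

Level $l$ has $2^{dl}$ vertices. Summing the changes in $g$ from level to level and applying Hölder's inequality, we find that the average of $g$ on level $k$ is at most

$$\sum_{l=1}^kO\bigl((2^{-dl}K)^{1/(d+1)}\bigr)=O\bigl(K^{1/(d+1)}\bigr).$$

If at least half of that level lay within $e^{-K}$ of $\xi$, the average would be at least $K/2-\ln2$. Fix a constant $K$ large enough to make this impossible for every $k$ and $\xi$.

Level $k$ is a grid of side $2^k$. Join each ordered pair of its vertices by the path that corrects one coordinate at a time. Each vertex lies on at most a fraction $d\,2^{k-dk}$ of these paths. By (8) and Hölder's inequality, the average of $|F(u)-F(v)|$ over pairs is

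$$O\Bigl(2^{k-dk}\sum_{v\text{ of level }k}\lambda(v)\Bigr)=O(E_k^{1/d}).$$

So some vertex $u$ of the level has at least half of the level drawn within $O(E_k^{1/d})$ of $F(u)$. Moreover, $F(u)$ is within $2\lambda(u)\le2E_k^{1/d}$ of a boundary point. The choice of $K$ now forces $E_k^{1/d}=\Omega(e^{-K})$. ∎

### B.3 Nonexistence of a drawing

**Theorem 15.** *For every $d\ge1$ there is a $\tau$ such that, for every $L$, some $\tau$-lanky graph in $\mathbb R^d$ has no $L$-regular drawing in $\mathbb H^{d+1}$.*

*Proof.* Suppose that $F$ is an $L$-regular drawing of $G_m$, with the main root at $o$. Consider

$$\mathcal E=\sum_{u\in V(G_m)}e^{-d\operatorname{dist}(o,F(u))}.$$

If $u$ belongs to the copy attached at $v$, the triangle inequality gives

$$e^{-d\operatorname{dist}(o,F(u))}\ge e^{-d\operatorname{dist}(o,F(v))}\,e^{-d\operatorname{dist}(F(v),F(u))}.$$

The attached copies are disjoint. Applying Lemma 14 to every level of each copy, and then to every level of the main graph, gives $\mathcal E\ge c^2(m+1)^2$.

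On the other hand, every vertex is drawn within distance $2mL$ of $o$. Only $O(Le^{di})$ vertices are drawn at distances between $i$ and $i+1$. Hence $\mathcal E=O(L^2(m+1))$, which is a contradiction for large $m$. ∎
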